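\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[bookmarks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Ts}{{\mathcal T}}

\title[Common ancestor type distribution by comparison]{Common ancestor type
distribution: A short proof of the deterministic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $h_k^N$ be the probability that the common ancestor is fit in a $2$-type
Moran model with selection and mutation, when $k$ of the $N$ individuals are
fit. Cordero proved that, for fixed parameters, $h_k^N$ tends to an explicit
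linear fractional function $h(x)$ as $N\to\infty$ and $k/N\to x$. We prove this
theorem from the definition of the model by inserting linear fractional
functions into the first-step equation and applying the maximum principle. No
series expansion, ancestral graph or limit theorem for the type frequency is
needed. The argument also shows that $h(k/N)$ is an upper bound for $h_k^N$ at
every population size, with an explicit error of at most order $1/N$, uniformly
in $k$.
\vspace{.2cm}\\
\textbf{Keywords:} Common ancestor type distribution; Moran model;
deterministic limit; maximum principle; reproductive value\\
\textbf{Mathematics Subject Classification (2020):} Primary 92D25, 60J28;
Secondary 60J27
\end{abstract}

\maketitle

\section{Introduction}

In a haploid population of constant size, the descendants of just one of
today's individuals will eventually replace everybody else. Under selection,
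this common ancestor is more likely to be fit than an individual picked at
random. For the Wright--Fisher diffusion with two types, the bias was determined
by Fearnhead \cite{Fe02} and Taylor \cite{Ta07}, and explained graphically in
\cite{LKBW15}. The finite Moran model was treated by Kluth, Hustedt and Baake
\cite{KHB13}.

Our subject is the deterministic limit, in which the population size $N$ grows
while selection and mutation stay fixed. Write $h_k^N$ for the probability that
the common ancestor is fit when there are $k$ fit individuals. Cordero
\cite[Theorem 3.13]{Co17} proved that
\begin{equation}\label{main}
\frac{k_N}{N}\xrightarrow[N\to\infty]{}x\in(0,1)\quad\Rightarrow\quad
h_{k_N}^N\xrightarrow[N\to\infty]{}h(x):=\frac{x}{1-\ell_-(1-x)},
\end{equation}
where $\ell_-\in(0,1)$ is the constant given in \eqref{ell} below.

The proof in \cite{Co17} rests on two consequences, derived in \cite{KHB13}, of
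a first-step equation for $h_k^N$. One is an expansion of $h_k^N$ whose
coefficients $a_n^N$ obey a recursion, and the other is a closed formula for
$h_{N-1}^N$. The limit of the coefficients is found from the concentration of
the stationary type frequency, which is obtained in \cite{Co17b} from a central
limit theorem that is uniform in time. Passing to the limit in the expansion
then uses the bound $0\le a_n^N\le 1$. This is proved by means of an inversion
formula, an additional boundary equation and the theory of tridiagonal matrices,
and a second time by pruning the ancestral selection graph (ASG).

Later work has mostly followed the graphical route. In \cite{BCH18,BW18}, the
function $h$ is derived from the pruned lookdown ASG of an infinite population,
and \cite{BCH18} also describes it through a piecewise-deterministic Markov
process. There the limit $N\to\infty$ precedes the long-time limit, whereas
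\eqref{main} concerns the opposite order. The finite graph is studied further in
\cite{CM19,BCD23}.

We show that \eqref{main} follows directly from the first-step equation, without
solving it or expanding its solution. Give weight $1$ to each fit individual and
weight $1-\ell$ to each unfit one, and take as a trial solution the share of the
total weight held by the fit individuals. Its defect in the equation can be
computed exactly in a few lines. The defect is negative for $\ell=\ell_-$, and it
is positive for $\ell<\ell_-$ once $N$ is large. By the maximum principle,
$h_k^N$ lies between the two trial solutions, and \eqref{main} follows. To our
knowledge, this proof and the resulting bounds for finite $N$ are new.

The tools themselves are known. The first-step equation and its derivation are
due to \cite[Section 4.1]{KHB13}; we include the argument to keep the proof
self-contained. Enclosing a fixation probability between two members of a
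one-parameter family of sub- and supersolutions goes back to Moran \cite{Mo60}
(see also \cite{CAMR18}). The weights are reproductive values in Fisher's sense.
They describe ancestry in mutation-selection models in \cite{HRWB02} and
\cite[Appendix B]{Co17}, and a similar weighting is used for Fleming--Viot
particle systems in \cite{To21}.

Section \ref{s2} introduces the model. Section \ref{s3} contains the whole proof
of \eqref{main} and quotes no earlier result. In Section \ref{s4}, we deduce an
error bound and recover the limit of the coefficients $a_n^N$.

As in \cite{Co17}, we write $[n]:=\{1,\dots,n\}$ and $[n]_0:=\{0,\dots,n\}$.

\section{Preliminaries}\label{s2}

\subsection{The Moran model and its common ancestor}

Fix $s,u>0$ and $\nu_0,\nu_1\in(0,1)$ with $\nu_0+\nu_1=1$, and set
$u_j:=u\nu_j$. There are $N\ge2$ individuals, each of type $0$ (fit) or $1$
(unfit). A fit individual gives birth at rate $1+s$ and an unfit one at rate
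$1$. The child has the type of its parent and takes the place of an individual
drawn uniformly from all $N$. Independently, each individual mutates to type $j$
at rate $u_j$, whatever its current type. Let $X_t^N$ be the number of fit
individuals at time $t$.

From time $t$ on, label each individual by its ancestor at time $t$. Types and
labels together form a finite Markov chain. The set of states with a single
label is closed, and it is accessible from every state, because one individual
may replace all the others in turn. Hence, almost surely, exactly one individual
alive at time $t$ has descendants forever. It is the \emph{common ancestor at
time $t$}, and we define
\[
h_k^N:=P\left(\text{the common ancestor at time $0$ is fit}\mid X_0^N=k\right),
\qquad k\in[N]_0.
\]
Clearly $h_0^N=0$ and $h_N^N=1$. The dynamics are invariant under permutations of
the individuals. Thus, when there are $k$ fit individuals, a given individual is
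the common ancestor with probability
\begin{equation}\label{sym}
\frac{h_k^N}{k}\quad\text{if it is fit},\qquad
\frac{1-h_k^N}{N-k}\quad\text{if it is unfit}.
\end{equation}

\subsection{The limit function}

The quadratic polynomial
\[
p(\ell):=u_1\ell^2-(s+u)\ell+s=(1-\ell)(s-u_1\ell)-u_0\ell
\]
satisfies $p(0)=s>0$ and $p(1)=-u_0<0$. Therefore its smaller root,
\begin{equation}\label{ell}
\ell_-:=\frac{s+u-\sqrt{(s-u)^2+4su\nu_0}}{2u\nu_1},
\end{equation}
lies in $(0,1)$, and $p>0$ on $[0,\ell_-)$. For $\ell\in[0,1)$ and $x\in[0,1]$,
we set
\[
H_\ell(x):=\frac{x}{1-\ell(1-x)}.
\]
This is continuous in $(\ell,x)$, and the function in \eqref{main} is
$h=H_{\ell_-}$.

\section{The common ancestor type distribution: a comparison approach}\label{s3}

\subsection{The first-step equation}

Whenever $k\in[N-1]$ is given, we write $m:=N-k$. For $f:[N]_0\to\Rb$ and
$k\in[N-1]$, define
\begin{equation}\label{T}
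\begin{split}
\Ts f(k):={}&(1+s)\frac{km}{N}\,\bigl[f_{k+1}-f_k\bigr]
+\frac{km}{N}\,\bigl[f_{k-1}-f_k\bigr]\\
&+u_0m\left[\frac{kf_{k+1}}{k+1}-f_k\right]
+u_1k\left[1-\frac{m(1-f_{k-1})}{m+1}-f_k\right].
\end{split}
\end{equation}

\begin{lemma}[First-step equation, \cite{KHB13}]\label{first}
For all $k\in[N-1]$, we have $\Ts h^N(k)=0$.
\end{lemma}

\begin{proof}
Call an individual \emph{marked} if its ancestor at time $0$ is fit, and let
$\tau$ be the first jump time of $X^N$. Before $\tau$, replacements occur only
within a type and no mutation changes a type, so the marked individuals are
exactly the fit ones. At time $\tau$, one of four events takes place.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
event & rate & $X_\tau^N$ & marked individuals at time $\tau$\\ \hline
fit replaces unfit & $(1+s)km/N$ & $k+1$ & the fit ones\\
unfit replaces fit & $km/N$ & $k-1$ & the fit ones\\
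unfit mutates to fit & $u_0m$ & $k+1$ & $k$ of the fit ones\\
fit mutates to unfit & $u_1k$ & $k-1$ & everybody except $m$ unfit ones
\end{tabular}
\end{center}
The common ancestor at time $0$ is fit if and only if the common ancestor at
time $\tau$ is marked. By the strong Markov property and \eqref{sym}, the
conditional probability of this in the four cases is
\[
h_{k+1}^N,\qquad h_{k-1}^N,\qquad \frac{kh_{k+1}^N}{k+1},\qquad
1-\frac{m(1-h_{k-1}^N)}{m+1}.
\]
So $h_k^N$ is the average of these numbers, weighted by the rates. This is the
claim.
\end{proof}

\begin{lemma}[Maximum principle]\label{max}
If $f,g:[N]_0\to\Rb$ agree at $0$ and at $N$, and $\Ts f\ge\Ts g$ on $[N-1]$, then
$f\le g$.
\end{lemma}

\begin{proof}
Otherwise $e:=f-g$ has a positive maximum, attained at some $k\in[N-1]$. Using
$e_{k\pm1}\le e_k$ in \eqref{T}, we reach the contradiction
\[
\Ts f(k)-\Ts g(k)\le u_0m\left[\frac{ke_k}{k+1}-e_k\right]
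+u_1k\left[\frac{me_k}{m+1}-e_k\right]<0.\qedhere
\]
\end{proof}

\subsection{\texorpdfstring{Bounds and convergence of the probabilities
$h_k^N$}{Bounds and convergence}}

\begin{proposition}[Two-sided bound]\label{bounds}
Let $\ell\in[0,1)$ satisfy $Np(\ell)\ge2\ell(1+u_1\ell)$. Then
\[
H_\ell(k/N)\le h_k^N\le H_{\ell_-}(k/N),\qquad k\in[N]_0.
\]
In particular, since $\ell=0$ is always allowed, the upper bound holds for every
$N$.
\end{proposition}

\begin{proof}
At first, let $\ell\in[0,1)$ be arbitrary. Set $w:=1-\ell$,
$W_k:=k+w(N-k)=wN+\ell k$ and $f_k:=H_\ell(k/N)$, so that
\[
f_k=\frac{k}{W_k},\qquad 1-f_k=\frac{w(N-k)}{W_k},\qquad W_{k\pm1}=W_k\pm\ell.
\]
For $k\in[N-1]$, the square brackets in \eqref{T} are then
\begin{align*}
f_{k\pm1}-f_k&=\pm\frac{wN}{W_kW_{k\pm1}},\\
\frac{kf_{k+1}}{k+1}-f_k&=\frac{k}{W_{k+1}}-\frac{k}{W_k}
=-\frac{\ell k}{W_kW_{k+1}},\\
1-f_k-\frac{m(1-f_{k-1})}{m+1}&=\frac{wm}{W_k}-\frac{wm}{W_{k-1}}
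=-\frac{\ell wm}{W_kW_{k-1}}.
\end{align*}
Multiplying by the rates and adding, we get
\[
\Ts f(k)=\frac{km}{W_k}\left(\frac{(1+s)w-u_0\ell}{W_{k+1}}
-\frac{w(1+u_1\ell)}{W_{k-1}}\right).
\]
Inside the parentheses, the first numerator minus the second is
$w(s-u_1\ell)-u_0\ell=p(\ell)$. Since $W_{k+1}=W_{k-1}+2\ell$, it follows that
\begin{equation}\label{key}
\Ts f(k)=\frac{km}{W_kW_{k+1}}
\left(p(\ell)-2\ell(1+u_1\ell)\,\frac{w}{W_{k-1}}\right).
\end{equation}
Now $0<w/W_{k-1}\le1/N$. Hence $\Ts f\le0$ if $\ell=\ell_-$, and $\Ts f\ge0$ if
$Np(\ell)\ge2\ell(1+u_1\ell)$. As $\Ts h^N=0$, and $f$ agrees with $h^N$ at $0$ and
at $N$, Lemma \ref{max} gives both inequalities.
\end{proof}

\begin{theorem}[Deterministic limit, Cordero \cite{Co17}]\label{thm}
If $k_N\in[N]_0$ and $k_N/N\to x\in[0,1]$, then
\[
\lim_{N\to\infty}h_{k_N}^N=h(x)=\frac{x}{1-\ell_-(1-x)}
=x+x\sum_{n=1}^\infty\ell_-^n(1-x)^n.
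\]
\end{theorem}

\begin{proof}
Fix $\ell\in[0,\ell_-)$. Then $p(\ell)>0$, so Proposition \ref{bounds} applies for
all large $N$ and yields
\[
H_\ell(x)\le\liminf_{N\to\infty}h_{k_N}^N\le\limsup_{N\to\infty}h_{k_N}^N
\le H_{\ell_-}(x).
\]
Let $\ell\uparrow\ell_-$. The last expression in the statement is the expansion of
$h(x)$ as a geometric series.
\end{proof}

\begin{remark}
The choice of weights has a simple meaning. If newborns replaced nobody, the
population would be a $2$-type branching process with mean matrix $e^{tA}$, where
\[
A:=\begin{pmatrix}1+s-u_1&u_1\\u_0&1-u_0\end{pmatrix}
\]
(cf.\ \cite[Appendix B]{Co17}). The column vector $(1,1-\ell)^\top$ is an
eigenvector of $A$ exactly when $p(\ell)=0$. Thus $1$ and $1-\ell_-$ are the
reproductive values of the two types, and Theorem \ref{thm} says that, in the
limit, the common ancestor is drawn in proportion to reproductive value.
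\end{remark}

\section{Consequences: the speed of convergence and the Fearnhead-type
coefficients}\label{s4}

\subsection{An error bound}

Choosing $\ell$ as large as Proposition \ref{bounds} permits makes the theorem
quantitative.

\begin{corollary}[Speed of convergence]\label{rate}
For all $N\ge2$ and $k\in[N]_0$,
\[
0\le h(k/N)-h_k^N\le\frac{2(1+u\nu_1)}{Nu\nu_0}.
\]
\end{corollary}

\begin{proof}
By the intermediate value theorem, there is $\ell\in(0,\ell_-)$ with
$Np(\ell)=2\ell(1+u_1\ell)$. With $x:=k/N$, Proposition \ref{bounds} gives
\[
0\le h(x)-h_k^N\le h(x)-H_\ell(x)
=h(x)\,\frac{(\ell_--\ell)(1-x)}{1-\ell(1-x)}
\le\frac{\ell_--\ell}{1-\ell}=:\theta.
\]
We have $\theta\in(0,1)$ and $\ell_-=(1-\theta)\ell+\theta$. As $p$ is convex,
\[
0=p(\ell_-)\le(1-\theta)p(\ell)+\theta p(1)\le p(\ell)-\theta u_0.
\]
Therefore $\theta\le p(\ell)/u_0\le2(1+u_1)/(Nu_0)$.
\end{proof}

\begin{remark}
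In Corollary \ref{rate}, the parameters may depend on $N$. Replacing $(s,u)$ by
$(\varepsilon_Ns,\varepsilon_Nu)$ does not change $\ell_-$. Hence Theorem
\ref{thm} remains true, with the same $h$, whenever $N\varepsilon_N\to\infty$. This
covers moderate selection and mutation, where $\varepsilon_N=N^{-\alpha}$ with
$\alpha\in(0,1)$.
\end{remark}

\subsection{\texorpdfstring{The coefficients $a_n^N$}{The coefficients}}

In \cite{Co17}, the limit of the coefficients $a_n^N$ is a step towards Theorem
\ref{thm}. Here it comes as a by-product. We recall from \cite{KHB13} (see
\cite[Section 2.4]{Co17}) that these coefficients are determined by $a_0^N=1$,
$a_1^N=1-N(1-h_{N-1}^N)$ and, for $2\le n\le N-1$,
\begin{equation}\label{rec}
\left(\frac nN+u_1\right)a_n^N
=\left(\frac nN+\frac{N-n+1}{N}\,s+u\right)a_{n-1}^N
-\frac{N-n+1}{N}\,s\,a_{n-2}^N.
\end{equation}

\begin{corollary}[{\cite[Proposition 3.10]{Co17}}]\label{coef}
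For every $n\ge0$, we have $a_n^N\to\ell_-^n$ as $N\to\infty$.
\end{corollary}

\begin{proof}
Fix $\ell\in[0,\ell_-)$. For large $N$, Proposition \ref{bounds} with $k=N-1$ reads
\[
\frac{N(1-\ell_-)}{N-\ell_-}\le N(1-h_{N-1}^N)\le\frac{N(1-\ell)}{N-\ell}.
\]
Letting $N\to\infty$ and then $\ell\uparrow\ell_-$, we obtain $a_1^N\to\ell_-$. For
$n\ge2$, induction and \eqref{rec} show that $u_1a_n^N$ tends to
$(s+u)\ell_-^{n-1}-s\ell_-^{n-2}$. This equals $u_1\ell_-^n$, because $p(\ell_-)=0$.
\end{proof}

\begin{remark}
Cordero \cite[Section 4]{Co17} identifies $a_n^N$ with $P(L_N>n)$, where $L_N$ is
the stationary number of lines in the pruned lookdown ASG. Given this
identification, which we do not reprove, Corollary \ref{coef} says that $L_N$ is
asymptotically geometric with parameter $1-\ell_-$.
\end{remark}

\end{document}
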